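\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Ps}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Tor}{\mathsf{T}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\rou}{\boldsymbol{\mu}}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Exa}[Lem]{Example}
\newtheorem{Rem}[Lem]{Remark}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Irreducible factors of zeta-functions]{The irreducible factors of the zeta-function of monomial deformations of Fermat hypersurfaces}
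\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kloosterman showed that the zeta-function of a one-parameter monomial deformation of a Fermat hypersurface has a factor for each equivalence class of monomial types. We allow any connected set of deformation monomials and refine this factorization. We then prove that the refinement is optimal: for almost all members of the family over a finite field the new factors are irreducible, apart from explicit trivial ones.

The main step is a computation of the monodromy of the family from a single vanishing cycle on the Fermat hypersurface.
\end{abstract}
\maketitle

\section{Introduction}

The middle cohomology of a smooth quintic threefold
\[ x_0^5+x_1^5+x_2^5+x_3^5+x_4^5+\lambda x_0x_1x_2x_3x_4=0 \]
over $\F_q$ contributes a polynomial of degree $204$ to its zeta-function. Candelas, de la Ossa and Rodriguez-Villegas \cite{COR} found that this polynomial breaks up into quartics. Kloosterman \cite{Kl} explained this for all one-parameter monomial deformations of Fermat hypersurfaces of degree $d$. He showed that the deformation matrix is hypergeometric. He deduced that there is a factor for each weak equivalence class of monomial types, and for each strong equivalence class if $q\equiv1\bmod d$ (Theorems 1.3, 1.4 and 6.4 in the arXiv version of \cite{Kl}).

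For the Dwork family and $q\equiv 1\bmod d$, Goutet \cite{Gou} found a finer factorization using permutations of the coordinates. Hypergeometric descriptions of the factors, and extensions to Delsarte pencils, are given in \cite{KaD,Miy,Kl2,DKS,Nak}. These results construct factors, but do not say whether the factors split further. We answer that question, and we do so for deformations with any number of parameters.

A \emph{deformation vector} is a vector $a\in\Z_{\geq0}^{n+1}$ with $\sum a_i=d$ and at least two non-zero entries. For a set $A$ of $s\geq1$ deformation vectors, let $X_\lambda\subset\Ps^n$ be the zero set of
\[ F_\lambda=\sum_{i=0}^n x_i^d+\sum_{a\in A}\lambda_ax^a .\]
Let $J$ be the union of the supports of the $a\in A$. We call $A$ \emph{connected} if $J$ cannot be split into two non-empty parts such that each support lies in one part. This is automatic if $s=1$. Weighted projective spaces are covered as well (Remark~\ref{remWeights}).

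\subsection{Monomial types}
Put $\zeta=e^{2\pi i/d}$ and $E=\Q(\zeta)$. A \emph{monomial type} is a vector $k\in(\Z/d\Z)^{n+1}$ with sum zero. It is \emph{admissible} if no entry is zero. Its \emph{relative degree} is $|k|=\sum k_i/d$, computed with $0\leq k_i<d$. Let $L$ be the group of monomial types generated by $A$. A \emph{class} is a coset $\kappa$ of $L$. For $s=1$ the classes are the strong equivalence classes of \cite{Kl}.

The primitive cohomology $H$ of $X_0$ is a direct sum $\bigoplus_\kappa V_\kappa$, where $\dim V_\kappa$ is the number of admissible types in $\kappa$. The finer structure is governed by the function
\[ \psi(k)=\prod_{i=0}^n(1-\zeta^{k_i}) \]
and by its group of periods
\[ \Pi_\kappa=\{\tau\in L: \psi(k+\tau)=\psi(k)\text{ for all }k\in\kappa\}.\]
We also put $\varepsilon_\kappa=(-1)^{\#J-1}\prod_{i\notin J}\zeta^{k_i}$, which does not depend on $k\in\kappa$.

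We call $\kappa$ \emph{finite} if, for each $t\in(\Z/d\Z)^*$, the parity of $|tk|$ is the same for all admissible $k\in\kappa$. Otherwise $\kappa$ is \emph{infinite}. We call $A$ \emph{full} if some deformation vector with support $J$ lies in $L$ modulo $d$. For instance, $A$ is full if $s=1$, or if one of the monomials involves all the variables.

\subsection{Monodromy behavior}
Let $M\subset\GL(H)$ be the monodromy group of the complex family, and let $G$ be the identity component of its Zariski closure.

\begin{Thm}\label{thmMon} Suppose that $A$ is connected.
\begin{enumerate}
\item $M$ acts on $V_\kappa$ through a finite group if and only if $\kappa$ is finite.
\item Let $\kappa$ be infinite. Then $V_\kappa=B_1\oplus\dots\oplus B_e$, where the $B_j$ have a common dimension $m\geq2$ and $e$ divides $\#\Pi_\kappa$. The image of $G$ in $\GL(V_\kappa)$ is one of $\prod\SL(B_j)$, $\prod\Sp(B_j)$ and $\prod\SO(B_j)$. The last case requires $m\geq 3$ and $\varepsilon_\kappa=-1$.
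\item If moreover $A$ is full, then $e=\#\Pi_\kappa$. For $m\geq3$, the symplectic case occurs if and only if there is a $k^*\in\kappa+\kappa$ with $\psi(k^*-k)=-\psi(k)$ for all $k\in\kappa$. The orthogonal case occurs if and only if $\varepsilon_\kappa=-1$ and there is a $k^*\in\kappa+\kappa$ with $\psi(k^*-k)=\psi(k)$ for all $k\in\kappa$.
\end{enumerate}
\end{Thm}

We call the $B_j$ the \emph{blocks} of $\kappa$. They are \emph{linear}, \emph{symplectic} or \emph{orthogonal} according to the three cases, and those of dimension $2$ count as linear.

For $s=1$ the local systems $V_\kappa$ are pulled back from hypergeometric ones, and their monodromy can also be read off from the work of Beukers and Heckman \cite{BH}. See \cite{KaD,AC} for the Dwork family. Other known cases are the family of all hypersurfaces \cite[4.4]{WeilII} and that of all cyclic covers \cite{CT}.

\subsection{Factorization of the zeta-function}
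Let $q$ be prime to $d$ and let $X_\lambda/\F_q$ be smooth. Let $P_\lambda(T)=\det(1-T\Frob_\lambda)$ on the primitive $\ell$-adic cohomology, so that
\[ Z(X_\lambda,T)=\frac{P_\lambda(T)^{(-1)^n}}{(1-T)(1-qT)\cdots(1-q^{n-1}T)}.\]
We show in Section~\ref{secRed} that $\Frob_\lambda$ permutes the blocks. For a block $B$, let $f$ be the length of its orbit and put $P_B(T)=\det(1-T\Frob_\lambda^f\mid B)$. Then
\begin{equation}\label{eqFac} P_\lambda(T)=P_\lambda^{\mathrm{fin}}(T)\prod_{[B]}P_B(T^f),\end{equation}
where the product runs over the orbits and $P^{\mathrm{fin}}_\lambda$ comes from the finite classes. Up to roots of unity of bounded order, the roots of $P_\lambda^{\mathrm{fin}}$ are those of $P_0^{\mathrm{fin}}$ (Lemma~\ref{lemFin}).

There is one more source of trivial factors. If $B$ is orthogonal, then $h=\Frob_\lambda^f|_B$ is a similitude, say with multiplier $c$. In that case $P_B$ is divisible by
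\[ Q_B(T)=\begin{cases}1-c^{(1-m)/2}\det(h)\,T&\text{if $m$ is odd,}\\ 1-cT^2&\text{if $m$ is even and $\det h=-c^{m/2}$.}\end{cases}\]
In all other cases we put $Q_B=1$. Let $R_B=P_B/Q_B$. Our main result is the following.

\begin{Thm}\label{thmMain} Suppose that $A$ is connected. There are an integer $N\geq1$ and a real number $\eta>0$, depending only on the family, with the following property. Let $K\supset E$ be a number field and let $q$ be prime to $N$. Then, for all but $O_K(q^{s-\eta})$ of the $q^s$ parameters $\lambda\in\F_q^A$, the hypersurface $X_\lambda$ is smooth and every block $B\subset V_\kappa$ satisfies the following, where $m=\dim B$.
\begin{enumerate}
\item $P_B$ lies in $E[T]$ and is independent of $\ell$.
\item If $q\kappa=\kappa$, then $R_B(T)$ lies in $E[T]$ and is irreducible over $K$. So is $R_B(T^f)$, except possibly when $B$ is orthogonal, $m=3$ and $f$ is even.
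\item For arbitrary $q$, the polynomial $P_B$ is irreducible over $K$ if $m$ is even and $B$ is not orthogonal. It has a $K$-irreducible factor of degree at least $m-1$ if $m$ is odd, and of degree at least $m-2$ in the remaining case.
\end{enumerate}
If $A=\{a\}$, one can take $N=d\prod_{i\in J}a_i$.
\end{Thm}

The implied constant depends only on the family and on $K$. In particular it does not depend on the characteristic. The last assertion fails with $N=d$ (Example~\ref{exaWild}).

If $n$ is even and $J=\{0,\dots,n\}$, then every $\varepsilon_\kappa$ equals $1$. There are then no orthogonal blocks, and by Proposition~\ref{prpPL} no finite classes with $V_\kappa\neq0$. Hence we obtain:

\begin{Cor}\label{corOdd} Suppose that $A$ is connected, that $X_\lambda$ has odd dimension and that every variable occurs in a deformation monomial. Let $q\equiv1\bmod d$ be prime to $N$. Then for all but $O_K(q^{s-\eta})$ parameters $\lambda$, the factorization of $P_\lambda$ into irreducible polynomials over $K$ is $\prod_{[B]}P_B(T^f)$.
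\end{Cor}

Thus in one parameter the factor of a strong equivalence class is in general not the end: it splits into $\#\Pi_\kappa$ blocks, and these need not come from permutations of the coordinates (Example~\ref{exaTwelve}).

\subsection{Methods and limitations}
The proof of Theorem~\ref{thmMon} starts from Pham's description of the homology of $X_0$ \cite{Pham}. A convexity argument shows that Pham's cycle is a vanishing cycle of every connected family. The idea of studying the subgroup generated by reflections comes from \cite{BH}. The passage from large monodromy to irreducibility is due to Chavdarov \cite{Cha}, and Kowalski \cite{Kow} obtained power savings by a sieve. We use a second moment version of his argument. Galois groups of elements of a coset of an algebraic group were studied in \cite{Jou,LR}, and Lemma~\ref{lemCoset} is in the same spirit.

Some questions remain open. We do not treat disconnected $A$, for which $F_\lambda$ is a sum of polynomials in disjoint sets of variables. If $A$ is connected but not full, then Theorem~\ref{thmMain} holds, but we have no formula for $e$, which may be smaller than $\#\Pi_\kappa$ (Example~\ref{exaHollow}). If $q\kappa\neq\kappa$, we describe how $P_B(T)$ factors, but not how $P_B(T^f)$ does.

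After fixing notation in Section~\ref{SecNot}, we identify the vanishing cycle in Section~\ref{secVan} and prove Theorem~\ref{thmMon} in Section~\ref{secMon}. Section~\ref{secRed} passes to finite fields. Section~\ref{secIrr} contains the proof of Theorem~\ref{thmMain} and examples.

\section{Notation}\label{SecNot}
Throughout, $n\geq2$, $d\geq3$, and $A$ is connected. We use the following objects.
\begin{itemize}
\item $U$ is the open subscheme of the parameter space over $\Z[1/d]$ on which $X_\lambda$ is smooth.
\item $D=\rou_d^{n+1}/\rou_d$. Its characters $u\mapsto u^k$ are the monomial types. The annihilator of $L$ is denoted by $D_A$.
\item $H_\Z$ is the primitive part of $H^{n-1}(X_0(\C),\Z)$, identified with primitive homology, and $H=H_\Z\otimes\C$.
\item $\langle x,y\rangle$ is the intersection number $x\cdot\overline{y}$, multiplied by a constant so as to be Hermitian.
\end{itemize}
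An element $u\in D$ maps $X_\lambda$ to the fiber with parameters $u^{-a}\lambda_a$. Hence $D$ normalizes the image $M$ of $\pi_1(U(\C),0)$, and $D_A$ centralizes it. The space $V_\kappa$ is the eigenspace of $D_A$ for the character $\kappa$. The group $G$ is defined over $\Q$, and it is semisimple by \cite[4.2.9]{HodgeII}. A \emph{pseudo-reflection} is an invertible linear map $\gamma$ such that $\gamma-1$ has rank one.

\begin{Rem}\label{remWeights} Consider a monomial deformation of $\sum x_i^{d/w_i}$ in $\Ps(w_0,\dots,w_n)$. Substituting $x_i^{w_i}$ for $x_i$ gives a family of the above form, and the weighted family is its quotient by $\prod\rou_{w_i}$. The primitive cohomology of the quotient is the sum of those $V_\kappa$ for which $w_i$ divides $k_i$ for all $i$. So both theorems apply to weighted families, with only these classes retained.
\end{Rem}

\section{Vanishing cycles on the Fermat hypersurface}\label{secVan}
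Let $\mathcal A$ be the set of all deformation vectors. We regard $\C^A$ as a subspace of $\C^{\mathcal A}$. For $\mu\in\R_{\geq0}^{\mathcal A}$ put
\[ \rho(\mu)=\max_{0\neq x\in\R_{\geq0}^{n+1}}\frac{\sum_a\mu_ax^a}{\sum_ix_i^d},\qquad \Omega=\{\lambda\in\C^{\mathcal A}:\rho(|\lambda|)<1\}.\]
The set $\Omega$ is a convex $D$-stable neighborhood of $0$.

\begin{Lem}\label{lemPos}
\begin{enumerate}
\item $X_\lambda$ is smooth for $\lambda\in\Omega$.
\item Suppose that $\rho(\mu)=1$ and that $A'=\{a:\mu_a>0\}$ is connected. Let $J'$ be the union of the supports of its elements. Then the maximum is attained at a unique point $x(\mu)\in\Ps^n$, whose support is $J'$. The singular locus of $X_{-\mu}$ is the orbit $D_{A'}\,x(\mu)$. In suitable local coordinates at $x(\mu)$ the equation of $X_{-\mu}$ is
\[ z_1^2+\dots+z_{\#J'-1}^2+\sum_{i\notin J'}x_i^d=0.\]
\end{enumerate}
\end{Lem}
\begin{proof}
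At a singular point of $X_\lambda$ we have
\begin{equation}\label{eqSing} d\,x_i^d=-\sum_aa_i\lambda_ax^a\qquad(0\leq i\leq n).\end{equation}
Taking absolute values and summing gives
\[ \sum|x_i|^d\leq\sum|\lambda_a||x^a|\leq\rho(|\lambda|)\sum|x_i|^d.\]
This proves (1).

For (2), put $y_i=x_i^d$. We have to maximize $g(y)=\sum\mu_ay^{a/d}$ on the simplex $\sum y_i=1$. By homogeneity, a maximum lies on the face spanned by $J'$. Let $y$ be a boundary point of this face, with support $S$. Some $a\in A'$ meets both $S$ and $J'\setminus S$. If we move $y$ a distance $\epsilon$ towards the barycenter, this term grows at least like $\epsilon^\beta$ with $\beta<1$, while the others lose at most $O(\epsilon)$. So every maximum lies in the open face.

There, the second derivative of $y^\alpha$, with $\alpha=a/d$, in the direction $(t_iy_i)_i$ is
\[ y^\alpha\Bigl(\bigl(\sum\alpha_it_i\bigr)^2-\sum\alpha_it_i^2\Bigr).\]
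This is negative unless $t_i$ is constant on the support of $a$. Since $A'$ is connected, the Hessian of $g$ on the open face is negative definite. This gives the uniqueness of $x(\mu)$ and, by the Morse lemma, the local equation.

If $x$ is any singular point of $X_{-\mu}$, the two inequalities above are equalities. So $|x|=x(\mu)$, and $x_i^d$ has the same argument as $x^a$ whenever $a\in A'$ and $a_i>0$. By connectedness all these arguments agree, and we may scale $x$ to make them zero. Then $x\in D_{A'}\,x(\mu)$.
\end{proof}

By (1), parallel transport in $\Omega$ identifies the cohomology of all fibers over $\Omega$ with $H$. Take $\mu\in\R^A_{>0}$ with $\rho(\mu)=1$. Near $-\mu$, the discriminant in $\C^A$ is the zero set of the critical value belonging to $x(\mu)$. Its derivative with respect to $\lambda_a$ is $x(\mu)^a>0$. So the discriminant is smooth at $-\mu$ and transversal to the ray from $0$. Let $\gamma\in M$ be the monodromy of the loop that follows this ray and turns once around $-\mu$. It does not depend on $\mu$, since the possible $\mu$ form a connected set. For $u\in D$ put $\gamma_u=u\gamma u^{-1}\in M$.

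\begin{Prop}\label{prpPL} There is an orthogonal basis $(\delta_k)$ of $H$, indexed by the admissible types and defined over $E$, with
\[ u\delta_k=u^k\delta_k,\qquad\langle\delta_k,\delta_k\rangle=c_0\psi(k) \]
for a constant $c_0\neq0$, and with the following property. If $V_\kappa\neq0$ and $\delta_\kappa=\sum_{k\in\kappa}\delta_k$, then
\[ \gamma(x)=x+c_\kappa\langle x,\delta_\kappa\rangle\delta_\kappa\qquad(x\in V_\kappa)\]
with $c_\kappa\neq0$. The determinant of $\gamma$ on $V_\kappa$ is $\varepsilon_\kappa^{\pm1}$.
\end{Prop}
\begin{proof}
Let $\Sigma$ be the set of $\mu'\in\R^{\mathcal A}_{\geq0}$ with $\rho(\mu')=1$ for which $\{a:\mu'_a>0\}$ is connected and involves all variables. It is the radial projection of a convex cone, hence connected. For $\mu'\in\Sigma$ the point $x(\mu')$ is a node. Its vanishing cycle, transported along the ray to $X_0$, is locally constant in $\mu'$ up to sign. So we obtain a single class $\pm\delta\in H_\Z$.

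To compute it, give the monomials $x_0^{d-1}x_i$, $1\leq i\leq n$, a common coefficient $\mu_0$ and use no others. In the chart $x_0=1$, the fibers over the ray are, after rescaling, the level sets of
\[ \sum_{i=1}^n(x_i^d-\mu_0x_i)\]
over $(-\infty,-1)$. Consider the thimble of $x^d-\mu_0x$ at its positive critical point, over the half-line going to $-\infty$. It cannot meet the rays $\arg x=\pm\pi/d$, since the function is not real there. So it is an arc between these rays and asymptotic to them. The thimble of the sum is the product of $n$ such arcs. Letting the parameter tend to $0$, we find that $\delta$ is represented by
\[ \{x:\ x_1^d+\dots+x_n^d=-1,\ \ x_i=0\text{ or }\arg x_i=\pm\pi/d\text{ for all }i\}.\]
This is Pham's cycle. By Pham's theorem \cite{Pham}, in the form of \cite[Proposition 2.1 and Corollary 2.2]{Loo}, its $D$-translates span $H$, the characters occurring in $H$ are the admissible types, and
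\[ \sum_{u\in D}(\delta\cdot u\delta)\,u=\pm\prod_{i=0}^n(1-u_i).\]
Here $u_i\in D$ multiplies $x_i$ by $\zeta$. Let $\delta_k$ be the $k$-component of $\delta$. Applying the character $k$ to this identity gives the first assertion.

Now return to $\mu\in\R^A_{>0}$. Let $\Lambda$ be the direct sum of the reduced homology groups of the Milnor fibers at the singular points of $X_{-\mu}$, and let $\iota\colon\Lambda\to H$ be the natural map. Picard--Lefschetz theory \cite[Chapter 2]{AGV} gives $\gamma-1=\iota\circ\Var\circ\,\iota^*$, where $\iota^*$ is the adjoint of $\iota$ and the variation operator $\Var$ is an isomorphism. All these maps commute with $D_A$.

The group $D_A$ permutes the singular points transitively. The stabilizer of $x(\mu)$ contains the $u_i$ with $i\notin J$. By the Thom--Sebastiani theorem, each character of the group they generate occurs at most once in the homology of the Milnor fiber. Hence each character of $D_A$ occurs at most once in $\Lambda$.

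If $\mu'\in\Sigma$ is close to $\mu$, then $x(\mu')$ is close to $x(\mu)$, so its vanishing cycle lies in the Milnor ball of $x(\mu)$. Therefore $\delta\in\iota(\Lambda)$, and $\iota$ maps the $\kappa$-part of $\Lambda$ isomorphically onto $\C\delta_\kappa$. This gives the formula for $\gamma$, with $c_\kappa\neq0$. Finally, $\gamma$ acts on $\delta_\kappa$ as the classical monodromy of the singularity. By the Thom--Sebastiani theorem again, this is $(-1)^{\#J-1}\prod_{i\notin J}u_i^{\pm1}$.
\end{proof}

\section{Computation of the monodromy group}\label{secMon}
Let $\Gamma_0\subset M$ be the group generated by the $\gamma_u$, and let $\Gamma$ be its normal closure in $M$. Both are normalized by $D$. Fix a class $\kappa$ with $V_\kappa\neq0$ and put
\[ \varphi(u)=\sum_{k\in\kappa}\psi(k)u^k,\qquad\text{so that}\qquad\langle u\delta_\kappa,v\delta_\kappa\rangle=c_0\varphi(u/v).\]
Let $D_0\subset D$ be generated by $D_A$ and the support of $\varphi$. By Fourier inversion, an element of $L$ is a period of $\psi$ on $\kappa$ if and only if it is trivial on the support of $\varphi$. So $D_0$ is the annihilator of $\Pi_\kappa$, and $[D:D_0]=\#\Pi_\kappa$.

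\begin{Lem}\label{lemBlocks} $V_\kappa$ is the orthogonal direct sum of $e$ pairwise non-isomorphic irreducible $\Gamma$-modules $B_j$, where $e$ divides $\#\Pi_\kappa$. If $\Gamma=\Gamma_0$, then $e=\#\Pi_\kappa$. The $B_j$ are permuted by $M$, and transitively by $D$. The image of $\Gamma$ in $\GL(V_\kappa)$ is the product of its images in the $\GL(B_j)$.
\end{Lem}
\begin{proof}
For a coset $uD_0$, let $B^0_u$ be the span of the vectors $v\delta_\kappa$ with $v\in uD_0$. These spaces are mutually orthogonal and span $V_\kappa$. So their sum is direct and each is non-degenerate.

A non-zero $\Gamma_0$-submodule of $B_u^0$ contains a vector that is not orthogonal to some $v\delta_\kappa$ with $v\in uD_0$. Applying $\gamma_v-1$, we see that it contains $v\delta_\kappa$. It then contains $vy\delta_\kappa$ whenever $\varphi(y)\neq0$ or $y\in D_A$, and so it equals $B^0_u$. Thus the $B_u^0$ are irreducible. They are pairwise non-isomorphic, since $\gamma_u$ acts non-trivially on $B_u^0$ only.

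It follows that every $\Gamma$-submodule of $V_\kappa$ is a sum of some of the $B_u^0$, and that its orthogonal complement is a complementary submodule. So $V_\kappa$ is uniquely a sum of irreducible $\Gamma$-modules $B_j$, and they are permuted by $M$ and $D$. Since $D/D_0$ permutes the $B^0_u$ simply transitively, it permutes the $B_j$ transitively, and $e$ divides $\#\Pi_\kappa$.

Finally, $\Gamma$ is generated by elements acting on $V_\kappa$ as pseudo-reflections. Each of them acts non-trivially on just one $B_j$. This proves the last assertion.
\end{proof}

\begin{Lem}\label{lemFull} If $A$ is full, then $\Gamma=\Gamma_0$.
\end{Lem}
\begin{proof}
We must show that $M$ normalizes $\Gamma_0$. Let $a^0\in L$ be a deformation vector with support $J$. Adding $a^0$ to $A$ can only enlarge $M$. It changes neither $D_A$ nor $\gamma$, because $-\mu$ remains a smooth point of the discriminant. So we may assume that $a^0\in A$.

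Write $\lambda=(b,t)$ with $t=\lambda_{a^0}$. The projection $(b,t)\mapsto b$ of $U(\C)$ is a locally trivial fibration over a dense Zariski open set. Hence the fundamental group of a general fiber has normal image in $M$. We show that this image is $\Gamma_0$, taking $b$ general and small.

By \eqref{eqSing}, at a singular point of $X_{(b,t)}$ the vector
\[ \Bigl(d\,x_i^d+\sum_{a\neq a^0}a_ib_ax^a\Bigr)_i\]
is proportional to $a^0$. This is a closed condition on $x\in\Ps^n$. For $b=0$ its solutions are the points $ux^*$, $u\in D$, where $x^*$ is given by Lemma~\ref{lemPos} for $A'=\{a^0\}$. So for small $b$ all singular points are close to these. They lie in the torus with coordinates indexed by $J$, and are the critical points there of $-F_{(b,0)}/x^{a^0}$. For $b=0$ these critical points are non-degenerate. So there is exactly one near each $ux^*$. Let $v_u(b)$ be its critical value. Then
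\[ v_u(0)=u^{-a^0}v_1(0),\qquad \frac{\partial v_u}{\partial b_a}(0)=-(ux^*)^{a-a^0}.\]
Hence the functions $v_u$, for $u\in D/D_A$, are distinct. For general small $b$, the fiber is the complement of the distinct points $t=v_u(b)$.

The open disc $b=0$, $|t|<|v_1(0)|$ lies in $\Omega$. So the fundamental group of the fiber is generated by loops that run inside $\Omega$ to a small neighborhood of some $(0,v_u(0))$, and there encircle one branch $t=v_{u'}(b)$ of the discriminant. The monodromies around different branches in this neighborhood are supported in disjoint Milnor balls, so they commute. Therefore all such loops around one branch act in the same way. The branch $t=v_1(b)$ contains points $-\mu$ with $\mu\in\R_{>0}^A$ and $\rho(\mu)=1$, so its monodromy is $\gamma$. By symmetry, that of $t=v_u(b)$ is $\gamma_u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMon}]
(1) For admissible $k$ we have
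\[ \psi(k)=(-2i)^{n+1}(-1)^{|k|}\prod_j\sin(\pi k_j/d).\]
So $\kappa$ is finite if and only if $\langle\,,\rangle$ is definite on each Galois conjugate $V_{t\kappa}$. In that case $M$ acts on the sum of these conjugates through a compact group and preserves a lattice, so it acts through a finite group.

Conversely, suppose that $\Gamma$ acts on $V_\kappa$ through a finite group. The same then holds for each $V_{t\kappa}$. An invariant non-degenerate Hermitian form on an irreducible representation of a finite group is definite. Since $D$ permutes the irreducible summands transitively by isometries, the form is definite on $V_{t\kappa}$. So $\kappa$ is finite.

(2) Let $\kappa$ be infinite and let $B$ be one of the $B_j$. By the above, $\Gamma$ has infinite image in $\GL(B)$. Let $G_B$ be the identity component of the Zariski closure of this image. It is non-trivial. It is also semisimple, being a quotient of a connected normal subgroup of $G$.

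We claim that $G_B$ is irreducible on $B$. The group $\Gamma$ permutes the isotypic components of $B$ transitively. If there are several, some pseudo-reflection moves one of them. Then they all have dimension one and $G_B$ is trivial, a contradiction. So $B=B'\otimes B''$, where $G_B$ acts irreducibly on $B'$ and trivially on $B''$, and $\dim B'\geq2$. Elements of $\Gamma$ act as tensor products.

Suppose that $\dim B''\geq2$, and let $g'\otimes g''$ be a pseudo-reflection. Its fixed hyperplane meets every subspace $x\otimes B''$ non-trivially. So every $x\neq0$ is an eigenvector of $g'$, and $g'$ is scalar. But then the rank of $g'\otimes g''-1$ is divisible by $\dim B'$, a contradiction. This proves the claim.

An irreducible semisimple Lie subalgebra of $\mathfrak{gl}(B)$ that is normalized by a pseudo-reflection is $\mathfrak{sl}(B)$, $\mathfrak{sp}(B)$ or $\mathfrak{so}(B)$ \cite[Theorem 1.4]{ESDE}. So $G_B$ is $\SL(B)$, $\Sp(B)$ or $\SO(B)$, of the same kind for all $B_j$. The semisimple group $G$ preserves $B$ and normalizes $G_B$, so its image in $\GL(B)$ is $G_B$. By Lemma~\ref{lemBlocks}, its image in $\GL(V_\kappa)$ is $\prod G_{B_j}$.

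Suppose that $m\geq3$ and that $G_B$ preserves a non-degenerate bilinear form $(\,,)$. Then $\Gamma$ acts on $B$ by similitudes. A pseudo-reflection fixes a hyperplane, on which the form is non-zero, so it has multiplier $1$. Thus $\Gamma$ preserves $(\,,)$. In the orthogonal case its generators are therefore orthogonal reflections, and $\varepsilon_\kappa=-1$.

(3) Lemmas~\ref{lemBlocks} and~\ref{lemFull} give $e=\#\Pi_\kappa$. Let $m\geq3$ and $B=B_1^0$. Suppose that $\Gamma$ preserves a non-degenerate form $(\,,)$ on $B$, with symmetry sign $\pm$. For $u\in D_0$, the fixed hyperplane of $\gamma_u$ is orthogonal to $u\delta_\kappa$ for both forms. So $(x,u\delta_\kappa)=\beta(u)\langle x,u\delta_\kappa\rangle$ with $\beta(u)\neq0$, and symmetry gives
\[ \beta(u)\varphi(y)=\pm\beta(uy)\varphi(y^{-1})\qquad(u,y\in D_0).\]
Also $\beta(uy)=y^{2k}\beta(u)$ for $y\in D_A$ and $k\in\kappa$. So $\beta(uy)/\beta(u)$ is independent of $u$ for $y$ in a generating set of $D_0$. Hence $\beta/\beta(1)$ is a character of $D_0$, and it extends to a character $k^*\in\kappa+\kappa$ of $D$. We get $\varphi(y)=\pm y^{k^*}\varphi(y^{-1})$ for all $y\in D$. This says that $\psi(k^*-k)=\pm\psi(k)$ on $\kappa$.

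Conversely, assume this identity. Define $(\delta_k,\delta_{k'})$ to be $\psi(k)$ if $k+k'=k^*$, and $0$ otherwise. This form is non-degenerate with sign $\pm$, and $(x,u\delta_\kappa)$ is a non-zero multiple of $\langle x,u\delta_\kappa\rangle$ as a function of $x$. So the blocks are orthogonal for it, and $\gamma_u(x)=x+c'_u(x,u\delta_\kappa)u\delta_\kappa$ for some constant $c'_u$. Such a map preserves an alternating form. It preserves a symmetric form if its determinant is $-1$.
\end{proof}

\section{Reduction to finite fields}\label{secRed}
Fix an embedding of $E$ into $\overline\Q_\ell$ for each $\ell$. The primitive $\ell$-adic cohomology is a representation of $\pi_1(U[1/\ell])$, which is a quotient of $\pi_1(U_\Q)$. The normal subgroup $\pi_1(U_{\overline\Q})$ acts through the closure of $M$. So each $\Frob_\lambda$ normalizes $G$. It also permutes the $V_\kappa$, and it fixes $V_\kappa$ if $q\kappa=\kappa$. The blocks of $\kappa$ are the isotypic components of $V_\kappa$ under $G$, so $\Frob_\lambda$ permutes the blocks. This proves \eqref{eqFac} for all $q$ prime to $d$.

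\begin{Lem}\label{lemFin} There is an integer $j\geq1$, depending only on the family, such that $\Frob_\lambda^j$ and $\Frob_0^j$ have the same eigenvalues on $\bigoplus_{\kappa\text{ finite}}V_\kappa$.
\end{Lem}
\begin{proof}
The image $M'$ of $M$ on this space is finite, and it is normal in the image of $\pi_1(U_\Q)$. Modulo $M'$, the representation is pulled back from the Galois group of $\Q$, so it is determined by the section $\lambda=0$. Hence $\Frob_\lambda$ is conjugate to an element of $M'\Frob_0$. Take $j=\#M'\cdot\#\Aut(M')$.
\end{proof}

If $q\equiv1\bmod d$, the eigenvalues of $\Frob_0$ are Jacobi sums in $E$. Then $P^{\mathrm{fin}}_\lambda$ splits into linear factors over $E(\rou_j)$.

\begin{Lem}\label{lemLines} There is an integer $N$ with the following property. If $q$ is prime to $N$, then all but $O(q^{s-1})$ points of $\F_q^A$ lie on one of at most $q^{s-1}$ curves $C\subset U_{\F_q}$ such that:
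\begin{enumerate}
\item $C$ is the complement of a bounded number of points in a line, and the cohomology sheaves are tame on $C$;
\item $C$ lifts to a complex curve whose fundamental group maps densely to the tame geometric fundamental group of $C$, compatibly with the monodromy representations, and sending meridians to generators of inertia groups;
\item the monodromy group of the complex curve is $M$, and every $\gamma_u$ is the image of a meridian.
\end{enumerate}
If $A=\{a\}$, one can take $N=d\prod_{i\in J}a_i$.
\end{Lem}
\begin{proof}
Let $\Delta$ be a reduced equation of the complement of $U_\Q$. Choose linear coordinates $(b,t)$ in which $\Delta$ is monic in $t$. Choose $N$, divisible by $d$, such that these coordinates and $\Delta$ are defined over $\Z[1/N]$, such that $\{\Delta\neq0\}\subset U$ there, and such that the discriminant of $\Delta$ with respect to $t$ is non-zero modulo every prime not dividing $N$. This discriminant vanishes at $O(q^{s-2})$ points $b\in\F_q^{s-1}$. For the other $b$, let $C=\{t:\Delta(b,t)\neq0\}$.

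Lifting $b$ to the Witt vectors of $\F_q$ lifts $C$ to the complement in $\Ps^1$ of a finite \'etale divisor. Now (1) and (2) follow from Abhyankar's lemma and the specialization theorem for tame fundamental groups \cite[Expos\'e XIII]{SGA1}. The complex line meets the projective closure of the discriminant transversally, and not at infinity. So its fundamental group maps onto that of $U(\C)$, by Zariski's theorem. Each $\gamma_u$ comes from a meridian of a component of the discriminant, and all meridians of one component are conjugate. This gives (3).

Let $A=\{a\}$ and $g=\gcd(a_i)$. By \eqref{eqSing}, a singular point has $\lambda x^a\neq0$. Raising the $i$-th equation to the power $a_i/g$ and multiplying gives
\[ (-\lambda/d)^{d/g}\prod_{i\in J}a_i^{a_i/g}=1.\]
This defines a finite \'etale divisor when $d\prod_{i\in J}a_i$ is inverted, and we take its complement for $C$.
\end{proof}

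From now on $C$ is one of these curves and $\ell$ is prime to $q$.

\begin{Lem}\label{lemComp} The action of $\pi_1(C)$ on the set of blocks is independent of $\ell$. For $\lambda\in C(\F_q)$, each $P_B$ lies in $E[T]$ and is independent of $\ell$.
\end{Lem}
\begin{proof}
The action of the geometric fundamental group on the blocks is determined by that of $M$, so it is independent of $\ell$. Each inertia group is conjugate, under the geometric fundamental group, to the closure of the group generated by a meridian. So the set of blocks on which it acts non-trivially is independent of $\ell$ as well.

Let $B\subset V_\kappa$ be a block. By Lemma~\ref{lemLines}(3), some inertia group $I$ preserves $B$, acts non-trivially on it, and acts trivially on the other blocks of $\kappa$. For $g\in\pi_1(C)$, the block $gB$ is then the only block of $g\kappa$ on which $gIg^{-1}$ acts non-trivially. This proves the first assertion.

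Let $Y\to C$ be the cover defined by the stabilizer of $B$, and let $y$ be the point of its compactification defined by $I$. Then $P_B$ is a Frobenius polynomial of the irreducible sheaf $B$ at a closed point of $Y$. On $Y$ the sheaves $V_\kappa$, for varying $\ell$, are semisimple and form an $E$-compatible system. Indeed, the traces of $u\Frob^j$ on the primitive cohomology, for $u\in D_A$, are computed by counting points on twists of $X_\lambda$. Moreover, $B$ is the only constituent of $V_\kappa$ that is ramified at $y$.

Let $\sigma\colon\overline\Q_\ell\to\overline\Q_{\ell'}$ be a field isomorphism over $E$. By Lafforgue's theorem \cite[Th\'eor\`eme VII.6]{Laf}, each constituent has an irreducible $\ell'$-adic companion, that is, a lisse sheaf whose Frobenius polynomials are the images of its own under $\sigma$. (The theorem applies after a constant twist making the determinant of finite order. The constant is algebraic and a unit away from $q$, since the Frobenius eigenvalues are.) By Chebotarev's theorem, these companions are the constituents of the $\ell'$-adic sheaf $V_\kappa$.

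The companion of $B$ is ramified at $y$. Otherwise the same theorem on $Y\cup\{y\}$, applied with $\sigma^{-1}$, would show that $B$ is unramified there. So the companion is the $\ell'$-adic sheaf $B$. Since $\sigma$ is arbitrary, and $\ell'=\ell$ is allowed, the second assertion follows.
\end{proof}

\section{Irreducibility of the factors}\label{secIrr}
Let $b=\dim H$. Enlarging $K$, we may assume that it contains the roots of unity of order at most $\max(b,4)$. In this section $\ell$ is a large prime that splits completely in $K$, and we fix a prime of $K$ above it that induces our embedding of $E$. ``Large'' depends only on the family and on $K$.

For such $\ell$, the group $G$, its simply connected cover $\Gt$ and the blocks have good reduction, with the same root data and highest weights. We use the same letters for the reductions. Let $G_\ell^+$ and $M_\ell$ be the images of $\Gt(\F_\ell)$ and $\pi_1(C)$ in $\GL(H_\Z/\ell)$. The group $M_\ell$ normalizes $G$ and $G_\ell^+$. Since $M$ is finitely generated and $G$ is semisimple, the strong approximation theorem \cite{Wei,Nori} gives:
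\begin{equation}\label{eqSA}\text{for large $\ell\neq\ell'$, the image of $M$ modulo $\ell\ell'$ contains $G_\ell^+\times G_{\ell'}^+$.}\end{equation}

Fix $g\in M_\ell$ and a block $B\subset V_\kappa$, and let $f$ be the length of the orbit of $B$ under $g$. We consider $\det(1-T(\omega g)^f\mid B)$ as a polynomial over the function field of $\Gt$, with $\omega$ the generic point. By its roots we mean the eigenvalues. We write $W(B_r)$ for the group of signed permutations of $\pm\epsilon_1,\dots,\pm\epsilon_r$, and $W(D_r)$ for its usual subgroup of index two.

\begin{Lem}\label{lemCoset} We have $\det(1-T(\omega g)^f\mid B)=Q(T)R(\omega,T)$, where $Q\in\F_\ell[T]$ has degree $z$ and $R$ is separable with non-constant roots. The Galois group of $R$ over $\overline\F_\ell(\Gt)$ contains a group $W$ in its standard action, as in one of the following rows.
\[
\begin{array}{c|c|c|c}
\text{row}&G_B&W&z\\ \hline
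1&\SL_m&S_m&0\\
2&\SL_m,\ m\geq3&W(B_r),\ r=\lfloor m/2\rfloor&m-2r\\
3&\Sp_{2r}&W(B_r)&0\\
4&\SO_{2r+1}&W(B_r)&1\\
5&\SO_{2r}&W(D_r)&0\\
6&\SO_{2r}&W(B_{r-1})&2
\end{array}
\]
In rows 2--6, two roots of $R$ have constant product if and only if they have opposite labels.

Suppose that $g\kappa=\kappa$. Then row 2 does not occur, and row 6 occurs precisely when $B$ is orthogonal, $m$ is even and $g^f|_B$ has determinant $-c^{m/2}$, where $c$ is its multiplier. If moreover $G_B\neq\SO_3$ and $\varpi$ is a prime dividing $f$, then a root $\alpha$ of $R$ is not a $\varpi$-th power in $\overline\F_\ell(\Gt)(\alpha)$.
\end{Lem}
\begin{proof}
We work over $\overline\F_\ell$. Choose $\theta\in\Gt g$ that acts on $\Gt$ by an automorphism preserving a pinning. Let $\Tor$ be the maximal torus of the pinning, and let $\Tor'$ be the identity component of $\Tor^\theta$. The map
\[ \Gt\times\Tor'\to\Gt\theta,\qquad(y,t)\mapsto y\,t\theta\,y^{-1}\]
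is dominant. Indeed, the image of its differential at $(1,t)$ is
\[ \mathrm{Lie}(\Tor')+(1-\Ad(t\theta))\,\mathrm{Lie}(\Gt).\]
This contains $\mathrm{Lie}(\Tor)$, since the automorphism $\theta$ has bounded order and $\ell$ is large. For general $t$ it contains all root spaces, since no root is trivial on $\Tor'$.

Let $S$ be the product of the simple factors of $\Gt$ that act non-trivially on $B$. It is simple unless $G_B=\SO_4$. Suppose that $G_B=\SO_{2r}$. Some $\gamma_u$ acts on $B$ as an orthogonal reflection, so it induces an outer automorphism of $S$. It also preserves every block. If $r=2$, this shows that a block on which one factor of $S$ acts non-trivially is acted on by both. If $r=4$, it shows that no block is a half-spin representation of $S$.

Let $f_0$ be minimal with $\theta^{f_0}(S)=S$, and let $\vartheta$ be the diagram automorphism of $S$ induced by $\theta^{f_0}$. By the previous paragraph, the groups $\theta^j(S)$ with $0\leq j<f_0$ have no simple factor in common. Also, $\vartheta$ is either trivial or the standard involution of $\SL_m$ or of $\mathrm{Spin}_{2r}$. The fixed group $\Gt^\theta$ projects onto $S^\vartheta$, and $\Tor'$ projects onto a maximal torus of it.

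Rows 1, 3, 4 and 5 are the cases where $\vartheta$ is trivial. In row 2 the group $S^\vartheta$ is $\Sp_m$ or $\SO_m$, and in row 6 it is $\mathrm{Spin}_{2r-1}$. In each row the non-zero weights of $\Tor'$ on $B$ have multiplicity one. They are the $m$ standard weights in row 1, and of the form $\pm\epsilon_i$ otherwise. The Weyl group of $\Gt^\theta$ acts on them through $W$, and the zero weight has multiplicity $z$.

Now $(t\theta)^f=t^f\theta^f$ for $t\in\Tor'$, and $\theta^f$ commutes with $\Gt^\theta$. So $(t\theta)^f$ has $z$ constant eigenvalues on $B$. The others are $c'\chi(t)^f$, where $\chi$ runs over the non-zero weights and $c'$ is a constant. This gives the factorization and the statement on products of roots. If $w\in\Gt^\theta$ normalizes $\Tor'$, then $(y,t)\mapsto(yw^{-1},wtw^{-1})$ is an automorphism of $\Gt\times\Tor'$ over $\Gt\theta$. It permutes the roots of $R$ as $w$ permutes the weights. So the Galois group contains $W$.

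Suppose that $g\kappa=\kappa$. By Theorem~\ref{thmMon}, $S$ acts trivially on the other blocks of $\kappa$. So $f_0=f$, and $\vartheta$ is induced by conjugation with $\theta^f|_B$. This gives the statement on rows 2 and 6.

For the last statement, let $Z$ be the variety of pairs $(\omega,\alpha)$ with $\alpha$ a simple root of $R(\omega,T)$. It is \'etale over $\Gt$, and irreducible since $W$ is transitive. If $\alpha$ were a $\varpi$-th power in its function field, it would be the $\varpi$-th power of a unit on $Z$. For $t\in\Tor$, the element $(t\theta)^f$ acts on the highest weight line of $B$ by a constant times
\[ \chi_1(t)=\prod_{j=0}^{f-1}\epsilon_1(\theta^j(t)),\]
where $\epsilon_1$ is the highest weight. For general $t$ this eigenvalue is a simple root of $R$, as one sees on $\Tor'$. So $\chi_1$ would be divisible by $\varpi$ in the character group of $\Tor$. But $\chi_1$ restricts to $\epsilon_1$ on $\Tor\cap S$, and $\epsilon_1$ is indivisible unless $G_B=\SO_3$.
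\end{proof}

The elements of the Galois group of $R$ over $\F_\ell(\Gt)$ that induce the Frobenius of $\overline\F_\ell$ form a coset of the geometric Galois group. In rows 2--6 they are signed permutations, because they preserve the pairs of roots with constant product. So this coset contains a cycle of length $\deg R$, unless we are in row 5 and the coset is $W(D_r)$. In that case we call the pair $(G_\ell^+g,B)$ \emph{special}.

We impose the following conditions on the elements $\omega g$ of the coset $G_\ell^+g$. All of them include that $R(\omega,T)$ is squarefree and that $\tr((\omega g)^f\mid B)\neq0$.
\begin{itemize}
\item[(a)] If the pair is not special, $R$ is irreducible over $\F_\ell$. If it is special, $R$ has two irreducible factors of degree $r$. If moreover $r=2$, the product of the two roots of each factor is the multiplier of $(\omega g)^f|_B$.
\item[(b)] If the pair is not special, $R$ is irreducible over $\F_\ell$. If it is special, $R$ has irreducible factors of degrees $2$ and $2r-2$. If moreover $r=2$, the products of the roots of the two factors are different.
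\item[(c$_\varpi$)] If $g\kappa=\kappa$, $G_B\neq\SO_3$ and the prime $\varpi$ divides $f$, then $R$ has a root in $\F_\ell$ that is not a $\varpi$-th power.
\end{itemize}

\begin{Lem}\label{lemDens} There is a constant $c_1>0$, depending only on the family, such that each of these conditions holds for a proportion at least $c_1$ of every coset of $G_\ell^+$ in $M_\ell$.
\end{Lem}
\begin{proof}
All varieties below are defined by equations of bounded degree in boundedly many variables. So the Lang--Weil estimate applies to them uniformly. The trace is a non-zero function on the coset, as one sees on $\Tor'\theta$. Hence the two common requirements exclude a proportion $O(1/\ell)$.

Apply the estimate to the twists of the splitting cover of $R$. It shows that each element of the coset of the Galois group described above is the Frobenius substitution of a proportion at least $1/m!-O(\ell^{-1/2})$ of the $\omega\in\Gt(\F_\ell)$. If the pair is not special, use a cycle of length $\deg R$.

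If it is special and $r\geq3$, use the cycle $(\epsilon_1\dots\epsilon_r)$ for (a). For (b), use the product of two negative cycles of lengths $1$ and $r-1$. If $r=2$, use $-1$ for (a) and the transposition $(\epsilon_1\,\epsilon_2)$ for (b). In the last case the two products of roots are different functions on the cover, so they agree only for a proportion $O(1/\ell)$.

For (c$_\varpi$), both $Z$ and its cover obtained by adjoining $\alpha^{1/\varpi}$ are geometrically irreducible, by Lemma~\ref{lemCoset}. Since $\ell\equiv1\bmod\varpi$, the root $\alpha$ is not a $\varpi$-th power at a proportion $1-1/\varpi+O(\ell^{-1/2})$ of the points of $Z(\F_\ell)$. Finally, $Z\to\Gt$ has degree at most $m$.
\end{proof}

\begin{Lem}\label{lemSieve} Fix one of the conditions and let $\eta<1/(4b^2+2)$. For all but $O_K(q^{1-\eta})$ points $\lambda\in C(\F_q)$, and for every block $B$, there is a prime $\ell$ such that $\Frob_\lambda\in M_\ell$ satisfies the condition for $B$.
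\end{Lem}
\begin{proof}
Let $\Phi_{\ell,B}$ be the indicator function of the condition on $M_\ell$, divided on each coset of $G_\ell^+$ by its average on that coset, minus $1$. By Lemma~\ref{lemDens} it is bounded. It has average $0$ on each coset, and it equals $-1$ where the condition fails.

For $\ell\neq\ell'$, consider $\sum_B\Phi_{\ell,B}\Phi_{\ell',B}$. By Lemma~\ref{lemComp} this is a class function on the image of $\pi_1(C)$ in $M_\ell\times M_{\ell'}$. By \eqref{eqSA} it has average $0$ on each coset of the geometric monodromy group. The corresponding cover of $C$ is tame, of degree at most $(\ell\ell')^{b^2}$, with a bounded number of branch points. So its genus is $O((\ell\ell')^{b^2})$. The Weil bound for its twists gives
\[ \sum_{\lambda\in C(\F_q)}\sum_B\Phi_{\ell,B}(\Frob_\lambda)\,\Phi_{\ell',B}(\Frob_\lambda)=O\bigl((\ell\ell')^{b^2}q^{1/2}\bigr).\]

Let $\mathcal L$ be the set of our primes $\ell\leq x$. Then $\#\mathcal L\gg_Kx/\log x$ for large $x$, and
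\[ \sum_{\lambda\in C(\F_q)}\sum_B\Bigl(\sum_{\ell\in\mathcal L}\Phi_{\ell,B}(\Frob_\lambda)\Bigr)^2\ll q\,\#\mathcal L+(\#\mathcal L)^2x^{2b^2}q^{1/2}.\]
Each exceptional $\lambda$ contributes at least $(\#\mathcal L)^2$ to the left-hand side. Now take $x=q^{1/(4b^2+2)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Take $N$ as in Lemma~\ref{lemLines}, and apply Lemma~\ref{lemSieve} to each curve $C$ and each of the finitely many conditions. Outside a set of $O_K(q^{s-\eta})$ parameters, $\lambda$ lies on one of the curves, and for every $B$ each condition holds at some prime. Fix such a $\lambda$ and a block $B$. Part (1) is Lemma~\ref{lemComp}. The eigenvalues of Frobenius are algebraic integers, so factorizations of $P_B$ over $K$ can be reduced modulo our primes.

Let (a) hold at $\ell_1$ and (b) at $\ell_2$. If the pair is not special at one of these primes, then $P_B$ has an irreducible factor of degree $m-z$ modulo that prime. So it has one of degree at least $m-z$ over $K$.

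If the pair is special at both primes, we claim that $P_B$ is irreducible. A proper factor would have degree $r$ by (a), and degree $2$ or $2r-2$ by (b). So $r=2$, and $P_B$ is a product of two quadratics over $K$. By (b) the products of their roots are different. On the other hand, the $\ell_1$-adic roots of $P_B$ are permuted by $\alpha\mapsto c/\alpha$, where $c$ is the multiplier, and they are distinct modulo $\ell_1$. By (a), both products are therefore equal to $c$. This contradiction proves the claim. The values of $z$ in Lemma~\ref{lemCoset} now give (3).

Suppose that $q\kappa=\kappa$. If $B$ is not orthogonal, then $z=0$, so $R_B=P_B$ is irreducible. If $B$ is orthogonal, then $h=\Frob_\lambda^f|_B$ has non-zero trace by (a). So its multiplier $c=\tr(h)/\tr(h^{-1})$ and its determinant can be read off from $P_B$. Hence $Q_B$ lies in $E[T]$ and does not depend on $\ell$. By Lemma~\ref{lemCoset} it has degree $z$. Its reduction is constant on the coset, so it equals $Q$. Therefore $R_B$ reduces to $R$, and the two previous paragraphs show that $R_B$ is irreducible.

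Finally, let $G_B\neq\SO_3$, and let $\alpha$ be a root of $R_B$. For each prime $\varpi$ dividing $f$, condition (c$_\varpi$) and Hensel's lemma give an embedding $K(\alpha)\to\Q_\ell$ under which $\alpha$ is not a $\varpi$-th power. Since $\sqrt{-1}\in K$, Capelli's theorem shows that $T^f-\alpha$ is irreducible over $K(\alpha)$. So $R_B(T^f)$ is irreducible over $K$. For $G_B=\SO_3$ the highest weight is twice an indivisible one. So the last statement of Lemma~\ref{lemCoset}, and with it this argument, still holds for odd $\varpi$. This covers odd $f$ and completes the proof of (2).
\end{proof}

\begin{Exa} In the Dwork family we have $d=n+1$ and $a=(1,\dots,1)$. The values of $\psi$ on $\kappa$ are those of $\prod(1-\zeta^{k_i}y)$ at $y\in\rou_d$. A polynomial of degree $d$ with constant term $1$ is determined by these values. So $\Pi_\kappa$ consists of the shifts that permute the entries of $k$. These are the shifts that Goutet \cite{Gou} uses to refine the factorization.

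For the quintic all $\Pi_\kappa$ with $V_\kappa\neq0$ are trivial. There is one symplectic block of dimension $4$, and there are $100$ blocks of dimension $2$. For $q$ prime to $5$ and almost all $\lambda$, the quartic factor of the symplectic block is irreducible over $K$. If $q\equiv1\bmod5$, so are the $100$ quadratic factors.
\end{Exa}

\begin{Exa}\label{exaTwelve} Consider the threefolds
\[ x_0^{12}+x_1^{12}+x_2^{12}+x_3^{12}+x_4^{12}+\lambda x_0^2x_1x_2x_3^4x_4^4=0\]
and the class of $k=(0,3,9,1,11)$. With $y=\zeta^{4j}$ we find
\[ \psi(k+ja)=(1-y)(1-\zeta y)(1-\zeta^{-1}y).\]
So $\dim V_\kappa=8$, and $\Pi_\kappa=\langle3a\rangle$ has order $4$. The four blocks correspond to the four values of $\lambda^3$ at the singular fibers $\lambda^{12}=12^{12}/2^{18}$. If $q\equiv1\bmod24$, these values lie in $\F_q$, so $f=1$. For almost all $\lambda$, the factor of degree $8$ given by \cite{Kl} is then a product of four irreducible quadratics over $K$.

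The only non-trivial permutation of the coordinates that preserves the family and $\kappa$ is the exchange of $x_1$ and $x_2$. It can split $V_\kappa$ into two parts at most.
\end{Exa}

\begin{Exa}\label{exaHollow} Deform the Fermat quartic surface by the six monomials $x_i^2x_j^2$. This set is connected but not full. The class of $(1,1,1,1)$ is infinite and has eight elements. On it, $\psi$ equals $-4$ at $\pm(1,1,1,1)$ and $4$ elsewhere. So $\Pi_\kappa$ is generated by $\tau=(2,2,2,2)$.

If $e$ were $2$, the blocks would be the eigenspaces of $\delta_k\mapsto\delta_{k+\tau}$. By the theorem of the fixed part \cite[4.1.2]{HodgeII}, the algebra $\C\times\C$ of $G$-endomorphisms of $V_\kappa$ is graded by Hodge type. Having no nilpotents, it is of type $(0,0)$. So the line $H^{2,0}$ would lie in one of the blocks. But this line is spanned by a single $\delta_k$. Hence $e=1$.
\end{Exa}

\begin{Exa}\label{exaWild} Consider the curves $x_0^4+x_1^4+x_2^4+\lambda x_0^3x_1=0$. The class of $(1,1,2)$ is infinite, and $V_\kappa$ is a single block of dimension $2$. It is the first cohomology group of the genus one curve $y^2=-(x^4+\lambda x^3+1)$.

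In characteristic $3$ the Hasse invariant of this curve is the coefficient of $x^2$, which is zero. So all members are supersingular, and $P_B$ splits over $\Q(e^{2\pi i/12})$ for every $\lambda$. Thus Theorem~\ref{thmMain} fails in characteristic $3$, although $3$ does not divide $d$.
\end{Exa}

\end{document}
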